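\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{On Witten's domain wall conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1997 Witten proposed that the supersymmetric domain walls of MQCD, the fivebrane model of $SU(n)$ super Yang--Mills theory, are $U(1)$-invariant associative submanifolds of the flat $G_2$-manifold $\R^6\times S^1$ interpolating between two holomorphic curves. We prove that these associatives exist, for every $n\geq 2$ and all values of the parameters. We reduce the problem to a nonlinear Cauchy--Riemann equation for maps from the plane to $\CC^2/\Z_n$, which we solve by a fixed point argument and energy estimates. A count of zeros shows that the wall between adjacent vacua is a smooth embedded solid torus. The construction also gives a wall between any two of the $n$ vacua, smooth away from one circle, with tension proportional to $n\sin(\pi k/n)$ for vacua $k$ steps apart.
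\end{abstract}

\section{Introduction}

Edward Witten \cite{W} proposed to study four-dimensional $\mathcal N=1$ super Yang--Mills theory with gauge group $SU(n)$ through a single M-theory fivebrane, in a model now called MQCD. The model is set in the flat Calabi--Yau 3-fold
\[
Y=\CC^2_{(v,w)}\times\CC^*_t,\qquad g_Y=|dv|^2+|dw|^2+R^2\Big|\frac{dt}{t}\Big|^2,\qquad \Omega=R\,dv\wedge dw\wedge\frac{dt}{t},
\]
where $R>0$. We write $\omega$ for the K\"ahler form. The vacua are the holomorphic curves
\[
\Sigma_\zeta=\{vw=\zeta,\ t=v^n\},\qquad \zeta\in\CC^*,
\]
which are invariant under the circle action
\begin{equation}\label{action}
e^{i\theta}\cdot(v,w,t)=(e^{i\theta}v,\,e^{-i\theta}w,\,e^{in\theta}t).
\end{equation}

The two ends of $\Sigma_\zeta$ approach the curves $\{w=0,\ t=v^n\}$ and $\{v=0,\ tw^n=\zeta^n\}$, which depend only on $\zeta^n$. Thus $n$ vacua share the same behaviour at infinity, and there should be domain walls between them. A wall preserving half of the supersymmetry, called a BPS wall, is an associative submanifold \cite{HL} of $M=\R_x\times Y$ for one of the $G_2$-structures
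\[
\phi_\vartheta=dx\wedge\omega+\im(e^{i\vartheta}\Omega).
\]
Following Volovich \cite{V1,V2}, we state Witten's proposal as a conjecture.

\begin{conjecture}[Witten]\label{conj}
There is an associative submanifold $S\subset M$, invariant under \eqref{action}, which approaches $\R\times\Sigma_\zeta$ as $x\to-\infty$ and $\R\times\Sigma_{e^{2\pi i/n}\zeta}$ as $x\to+\infty$.
\end{conjecture}

The differential equations for $S$ were derived by Volovich \cite{V1,V2} and by Kaplunovsky, Sonnenschein and Yankielowicz \cite{KSY}. For $n=2$, Volovich reduced them to a Monge--Amp\`ere equation and constructed formal series solutions. These papers leave existence open. Fayyazuddin and Spali\'nski \cite{FS} found an explicit special Lagrangian stretched between the two vacua, which gives a different model of the wall by intersecting branes. The associative walls are the building blocks of the wall junctions proposed in \cite{GGT}. To our knowledge, their existence has not been established for any value of $n$, $R$ and $\zeta$.

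\begin{theorem}[Witten's conjecture]\label{main}
Conjecture \ref{conj} holds for all $n\geq2$, $R>0$ and $\zeta\neq0$. The associative $S$ is smooth, properly embedded, and diffeomorphic to $S^1\times\R^2$.
\end{theorem}

The vacua need not be adjacent, and we can control the wall along the ends of the curves as well. Theorem \ref{main} is the case $k=1$ of the following statement.

\begin{theorem}[Generalization]\label{general}
Let $1\leq k\leq n-1$, put $\zeta_-=\zeta$ and $\zeta_+=e^{2\pi ik/n}\zeta$, and choose $\vartheta$ so that $e^{i\vartheta}(\zeta_--\zeta_+)>0$. There is a smooth proper map $X:N\to M$ from an open solid torus, with $U(1)$-invariant image $S$, such that the following hold.
\begin{enumerate}
\item Off the core circle of $N$, the map $X$ is an embedding calibrated by $\phi_\vartheta$. The core is the preimage of $\{v=w=0\}$. If $k=1$ or $k=n-1$, then $X$ is an embedding everywhere.
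\item As $L\to\pm\infty$, the translates of $S$ by $x\mapsto x-L$ converge to $\R\times\Sigma_{\zeta_\pm}$, smoothly on compact sets and with multiplicity one.
\item $S$ is invariant under the charge conjugation $(v,w,t)\mapsto(w,v,\zeta^n/t)$. There is a constant $C$ such that $|vw|\leq C$ on $S$, and
\[
\Big|\frac{t}{v^n}-1\Big|\leq\frac{C}{|v|}\quad\text{where }|v|\geq C,\qquad
\Big|\frac{\zeta^n}{tw^n}-1\Big|\leq\frac{C}{|w|}\quad\text{where }|w|\geq C.
\]
\item The cokernel of $X_*:H_1(N;\Z)\to H_1(M;\Z)$ is cyclic of order $\gcd(k,n)$.
\item The tension of the wall is
\[
\int_S(\mathrm{vol}_S-dx\wedge\omega)=2\pi nR\,|\zeta_+-\zeta_-|=4\pi nR\,|\zeta|\sin\frac{\pi k}{n}.
\]
\end{enumerate}
\end{theorem}

The form $dx\wedge\omega$ is the volume form of each vacuum $\R\times\Sigma_\zeta$, so the last integral measures the excess volume of the wall. Its dependence on $n$ and $k$ is the one predicted for BPS walls \cite{DSh,W}. For $k=1$, part 4 is the topological property from which Witten deduced that confining strings can end on the wall. The group $\Z/\gcd(k,n)$ appears in Bolognesi's extension of this argument \cite{B}.

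\begin{remark}
For $2\leq k\leq n-2$ the map $X$ is not an embedding along the core, and the wall is the calibrated cycle $X_*[N]$. We do not address uniqueness.
\end{remark}

The description of circle-invariant associatives as pseudoholomorphic curves appears in work of Joyce \cite[Section 6]{J} and Donaldson and Scaduto \cite{DS}, and the moment map is used as a coordinate on the $n=2$ wall in \cite[Section 4.4]{V2}. The technique of solving a reduced planar problem on an exhaustion, and then treating the special orbits and the ends separately, is used for special Lagrangians by Esfahani and Li \cite{EL}. Our main observation is that in terms of two invariant holomorphic functions, the vacua become constant maps and the conditions at infinity become linear. The problem with frozen coefficients is then uniquely solvable, with an energy that does not depend on the coefficients.

\vspace{5pt}
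\textbf{Plan of the paper.} Section \ref{prelim} fixes the normalization and describes the circle quotient. In Section \ref{setup} we derive the reduced equation and its boundary conditions. Sections \ref{linear} and \ref{oscillation} contain the linear theory and the local estimates, and Section \ref{solving} constructs an entire solution as a limit of solutions on strips.

We determine its asymptotics in Section \ref{asymptotics}. These fix a winding number, which we use in Section \ref{smoothness} to show that the solution meets the orbifold point only once, and to the lowest possible order. Section \ref{topology} identifies the topology, and the Appendix computes the tension.

\section{Preliminaries: the ambient space and its quotient}\label{prelim}

\noindent\textbf{Normalization.} The reflection $x\mapsto-x$ pulls $\phi_\vartheta$ back to $-\phi_{\vartheta+\pi}$ and exchanges $k$ with $n-k$. We may therefore assume
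\[
\nu:=\frac kn=\frac qm\leq\frac12,\qquad \gcd(q,m)=1.
\]
Divide all lengths by $nR$ and replace $w$ by $e^{i\vartheta}w$. The two values of $vw$ become
\[
\zeta_\pm=\kappa_\pm a^2,\qquad \kappa_\pm=ie^{\pm i\pi\nu},\qquad a>0.
\]
We put $E=\zeta_--\zeta_+=2a^2\sin\pi\nu$. In the coordinate $\sigma=\frac1n\log t+\text{const}\in\CC/\frac{2\pi i}{n}\Z$, the metric on $Y$ is $|dv|^2+|dw|^2+|d\sigma|^2$, and the $G_2$-structure is
\[
\phi=dx\wedge\omega+\im(dv\wedge dw\wedge d\sigma).
\]
We choose the additive constant so that the vacua are $\{(ae^{\sigma},\kappa_\pm ae^{-\sigma},\sigma):\sigma\in\CC\}$.

\vspace{5pt}
\noindent\textbf{Circle quotient.} The action is generated by $i\mathbf n$, where $\mathbf n=(v,-w,1)$. Put
\[
s=\re\sigma,\qquad \rho^2=|\mathbf n|^2=1+|v|^2+|w|^2,\qquad \tau=s+\tfrac12(|v|^2-|w|^2).
\]
The function $\tau$ is the moment map, and $\nabla\tau=\mathbf n$. The holomorphic functions
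\[
U=(A,B)=(ve^{-\sigma},\,we^{\sigma})
\]
are constant along the orbits, and are defined up to powers of $\operatorname{diag}(e^{2\pi i/n},e^{-2\pi i/n})$. We write $\xi=AB=vw$. The right side of
\begin{equation}\label{moment}
\tau=s+\tfrac12\big(|A|^2e^{2s}-|B|^2e^{-2s}\big)
\end{equation}
has derivative $\rho^2\geq1$ in $s$. Hence $s$ and $\rho$ are smooth functions of $(\tau,U)\in\R\times\CC^2$, and $Y/U(1)=\R\times\CC^2/\Z_n$. The vacua are given by the constants
\[
U_\pm=(a,\kappa_\pm a).
\]
Since $|s|\leq|\tau|+\rho^2/2$, bounds on $\tau$ and $\rho$ give a bound on $U$.

\vspace{5pt}
\noindent\textbf{Quotient metric.} The kernel of $dU$ is $\CC\mathbf n$, and
\[
K(\tau,U):=(dU)(dU)^*=\begin{pmatrix}e^{-2s}+|A|^2&-A\bar B\\-\bar AB&e^{2s}+|B|^2\end{pmatrix},\qquad \det K=\rho^2 .
\]
Write $\langle V,V'\rangle=V_1\bar V_1'+V_2\bar V_2'$ and $|V|_K^2=\langle K^{-1}V,V\rangle$. Then $dU$ is an isometry from $(\CC\mathbf n)^\perp$ to $(\CC^2,|\cdot|_K)$. We have
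\begin{equation}\label{norm}
\rho^2|V|_K^2=e^{2s}|V_1|^2+e^{-2s}|V_2|^2+|BV_1+AV_2|^2,\qquad |V_1|^2\leq K_{11}|V|_K^2,\quad |V_2|^2\leq K_{22}|V|_K^2 .
\end{equation}
Finally, let $jV=(\bar V_2,-\bar V_1)$. Every positive Hermitian $2\times2$ matrix $K$ satisfies
\begin{equation}\label{jKj}
jKj=-(\det K)K^{-1}.
\end{equation}

\section{Dimensional reduction and a Cauchy--Riemann equation}

We look for $S/U(1)$ as the graph of a map $U$ over the $(x,\tau)$-plane. This section derives the equation for $U$ and constructs an entire solution. We write $z=x+i\tau$, and integrals over planar domains are taken with respect to Lebesgue measure.

\subsection{The setup}\label{setup}

The reduced equation is
\begin{equation}\label{CR}
U_x=K(\tau,U)\,jU_\tau ,
\end{equation}
that is,
\[
A_x=e^{-2s}\bar B_\tau+A\bar\xi_\tau,\qquad B_x=-e^{2s}\bar A_\tau-B\bar\xi_\tau .
\]
If $U_x=KjU_\tau$ for any positive Hermitian matrix $K$, then \eqref{jKj} gives
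\begin{equation}\label{density}
\mu:=A_xB_\tau-A_\tau B_x=\langle U_x,jU_\tau\rangle=|U_x|_K^2=\det K\,|U_\tau|_K^2,\qquad \langle K^{-1}U_x,U_\tau\rangle=0 .
\end{equation}
In particular $\mu$ is real and nonnegative. We call $\int\mu=\int dA\wedge dB$ the \emph{energy}.

\begin{lemma}\label{reduction}
Let $U$ be a smooth map satisfying \eqref{CR} on an open set. Then
\begin{equation}\label{X}
X(x,\tau,\theta)=\big(x,\ Ae^{s+i\theta},\ Be^{-s-i\theta},\ s+i\theta\big)
\end{equation}
is an associative immersion with volume form $(1+\mu)\,dx\,d\tau\,d\theta$, and $X^*(dx\wedge\omega)=dx\,d\tau\,d\theta$. Each function $u\in\{s,|v|,\rho\}$ satisfies
\begin{equation}\label{lip}
|u_x|\leq\sqrt\mu,\qquad |u_\tau|\leq\sqrt{1+\mu}.
\end{equation}
\end{lemma}

\begin{proof}
We have $X_\theta=i\mathbf n$. Modulo real multiples of this vector,
\[
X_x=\partial_x+P_1,\qquad X_\tau=\rho^{-2}\mathbf n+P_2,
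\]
where $P_1,P_2\in(\CC\mathbf n)^\perp$ are the lifts of $U_x,U_\tau$. By \eqref{density} these lifts are orthogonal, with $|P_1|^2=\rho^2|P_2|^2=\mu$. So the volume density is $1+\mu$. Moreover $\omega(X_\tau,X_\theta)=1$, and $dv\wedge dw\wedge d\sigma=dA\wedge dB\wedge d\sigma$ takes the value $i\mu$ on $(X_x,X_\tau,X_\theta)$. Hence $\phi(X_x,X_\tau,X_\theta)=1+\mu$. The bounds \eqref{lip} hold because $s$, $|v|$ and $\rho$ are invariant $1$-Lipschitz functions on $Y$.
\end{proof}

\textbf{Monodromy.} The expected behaviour along the ends is that $A$ tends to a constant as $\tau\to+\infty$, and $B$ tends to a constant as $\tau\to-\infty$. For a single-valued map to $\CC^2$ this would force $\zeta_+=\zeta_-$. We therefore let $U$ branch at $z=0$. A \emph{twisted map} is a map to $\CC^2$ on the branched cover $z=\eta^m$ such that
\[
U(e^{2\pi i/m}\eta)=\gamma U(\eta),\qquad \gamma=\operatorname{diag}(e^{2\pi i\nu},e^{-2\pi i\nu}).
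\]
Equation \eqref{CR} is invariant under all the matrices $\operatorname{diag}(e^{i\alpha},e^{-i\alpha})$, so it makes sense for twisted maps. The quantities $|A|$, $|B|$, $\xi$, $s$, $\rho$, $\mu$ and the form $A\,dB$ are single-valued. A continuous twisted map vanishes at the origin. When we evaluate $U$ at a point of the plane, we use a fixed branch over $-\pi/2<\arg z<3\pi/2$.

\textbf{Symmetry.} Let $\iota_\pm(A,B)=(\kappa_\pm^{-1}B,\kappa_\pm A)$, and define
\[
U^\sharp(x,\tau)=\iota_\pm U(x,-\tau)\qquad\text{for }\pm x>0 .
\]
Since $\iota_-\gamma=\iota_+$ and $\gamma\iota_+=\iota_-$, this is an involution on twisted maps. We call $U$ \emph{symmetric} if $U^\sharp=U$. In that case $\rho$ and $\mu$ are even in $\tau$, and on the line $\tau=0$ we have $B=\kappa_\pm A$ and $s=0$. The identities
\[
K(-\tau,\iota_\pm W)=\iota_\pm K(\tau,W)\iota_\pm^*,\qquad j\iota_\pm=-\iota_\pm j
\]
show that for symmetric $W$, the involution preserves the linear equation $U_x=K(\tau,W)jU_\tau$.

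\textbf{Boundary condition.} Let $D_T=\R\times[-T,T]$, where always $T\geq2$. A \emph{solution} on $D_T$ or on the plane is a continuous symmetric twisted map of finite energy which is smooth and satisfies \eqref{CR} away from the origin. On $D_T$ we also require that $A$ be constant on the top edge $\tau=T$.

For a solution, $v$ and $w$ are harmonic on the minimal submanifold \eqref{X}, so $\rho^2$ is subharmonic away from the origin. At the origin $\rho$ takes its least possible value $1$. This gives the maximum principle
\begin{equation}\label{max}
\max_Q\rho=\max_{\partial Q}\rho\qquad\text{for every compact rectangle }Q .
\end{equation}

\subsection{The linear problem}\label{linear}

Let $\mathcal B_T$ be the real Banach space of bounded continuous symmetric twisted maps on $D_T$.

\begin{proposition}\label{linprop}
For $W\in\mathcal B_T$ there is a unique twisted map $U=\mathcal TW$ with finite Dirichlet integral such that
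\[
U_x=K(\tau,W)jU_\tau,\qquad A=a\ \text{ on }\tau=T,\qquad B\text{ is locally constant on }\tau=-T .
\]
It belongs to $\mathcal B_T$, has energy $E$, and tends to $U_\pm$ exponentially as $x\to\pm\infty$. The map $\mathcal T:\mathcal B_T\to\mathcal B_T$ is continuous and compact.
\end{proposition}

Here the last boundary condition is understood on the branched cover.

\begin{proof}
Write $K=K(\tau,W)$. Its eigenvalues are bounded above and below in terms of $T$ and $\|W\|$.

\textbf{Step 1 (Eliminating $B$).} The equation is equivalent to $dB=\beta_A$, where
\begin{equation}\label{conjugate}
\beta_A=\frac{K_{21}A_x-(\det K)\bar A_\tau}{K_{11}}\,dx+\frac{\bar A_x+K_{21}A_\tau}{K_{11}}\,d\tau .
\end{equation}
Let $H$ be the space of $W^{1,2}$ functions on the cover which have monodromy $e^{2\pi i\nu}$ and vanish on $\tau=T$. By the Poincar\'e inequality, the Dirichlet norm is an equivalent norm on $H$. The real bilinear form $\re\int d\psi\wedge\beta_A$ is bounded, and it is coercive because
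\[
\re(dA\wedge\beta_A)=K_{11}^{-1}\big(|A_x|^2+\det K\,|A_\tau|^2\big)\,dx\wedge d\tau .
\]
Fix a function $A^0$ with the same monodromy and finite Dirichlet integral, equal to $a$ on $\tau=T$ and for $|x|\geq1$. The Lax--Milgram theorem gives a unique $A\in A^0+H$ with
\begin{equation}\label{weak}
\int d\psi\wedge\beta_A=0\qquad\text{for all }\psi\in H .
\end{equation}
The imaginary part vanishes since $iH=H$. If a test function on the cover transforms by any other character of $\Z_m$, the corresponding integral vanishes by symmetry. Hence $\beta_A$ is closed on the cover, including across the branch point. The cover is simply connected and $e^{2\pi i\nu}\neq1$, so $\beta_A$ has a unique primitive $B$ with monodromy $e^{-2\pi i\nu}$. Now \eqref{weak} says that the tangential derivative of $B$ vanishes on $\tau=-T$. Conversely, any map as in the statement satisfies \eqref{weak}, which proves uniqueness.

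\textbf{Step 2 (Energy and symmetry).} On the bottom edge we have $B=c\kappa_\pm a$ for $\pm x>0$, with the same constant $c\in\CC$ for both signs. The solution is real linear in $a$, so $c$ does not depend on $a\in\R$. On the two ends of the strip, $U-(a,c\kappa_\pm a)$ lies in $W^{1,2}$, by the Poincar\'e inequality on vertical segments. We apply Stokes' theorem to $A\,dB$, approximating $U$ by smooth twisted maps with the same boundary conditions that are constant for large $|x|$. Only the top edge contributes, and
\[
\int\mu=a(c\kappa_-a-c\kappa_+a)=cE .
\]
The map $U$ is not constant, so $c$ is real and positive.

We determine $c$ by a duality argument like Keller's for planar conductors \cite{Ke}. The map $U^\sharp$ solves the same problem with top value $ca$, so $U^\sharp=cU$ by uniqueness. Applying the involution again gives $c^2=1$. Thus $c=1$, the map $U$ is symmetric, and its energy is $E$.

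\textbf{Step 3 (Compactness).} Equation \eqref{weak} is a planar divergence form system for $A$, with bounded coefficients satisfying the Legendre condition. Morrey's estimate for such systems \cite{Gi} gives
\[
\int_{B_r}|\nabla A|^2\leq C(r/r')^{2\epsilon}\int_{B_{r'}}|\nabla A|^2\qquad(r<r')
\]
on concentric discs, and on half-discs along the top edge. Here $C,\epsilon>0$ depend only on the ellipticity constants. These constants are conformally invariant, so the estimate also holds at the branch point in the coordinate $\eta$. We have $|\nabla B|\leq C|\nabla A|$, and the bottom edge is covered by symmetry. Hence $U$ is H\"older continuous, with local seminorms controlled by the square root of the local energy. The boundary conditions then bound $U$.

For almost every $L>0$, Stokes' theorem and the Poincar\'e inequality give
\[
\int_{x>L}\mu=\Big|\int_{x=L}(A-a)\,dB\Big|\leq C\int_{x=L}\mu\,d\tau=-C\frac{d}{dL}\int_{x>L}\mu .
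\]
The same holds on the other end. So the energy decays exponentially, and therefore so does $U-U_\pm$. All the constants are uniform for bounded $W$, and $\mathcal T$ is compact by the Arzel\`a--Ascoli theorem. If $W_l\to W$, every limit point of $\mathcal TW_l$ solves the problem for $W$. Continuity follows from uniqueness.
\end{proof}

\subsection{Oscillation estimates}\label{oscillation}

The matrix $K(\tau,U)$ degenerates as $U\to\infty$, so we need an estimate that uses ellipticity only near a single value of $U$. The next lemma combines Gromov's monotonicity argument \cite{Gr} with the Courant--Lebesgue lemma. Let $\omega_0=\re(dV_1\wedge dV_2)$ on $\CC^2$. Fix a closed half-plane $\Pi$ and a point $z_0\in\Pi$, and let $\DD_r=\Pi\cap\{|z-z_0|<r\}$. We identify $2$-forms on $\Pi$ with functions.

\begin{lemma}\label{small}
For every $\Lambda\geq1$ there are $\varepsilon,C>0$ with the following property. Let $V:\DD_r\to\CC^2$ be smooth, with $V(z_0)=0$ and $V_1$ constant on $\DD_r\cap\partial\Pi$. Suppose that
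\[
|\nabla V|^2\leq\Lambda\,V^*\omega_0\quad\text{on }G=\{|V|<1/5\},\qquad \mathcal E:=\int_GV^*\omega_0\leq\varepsilon .
\]
Then $|V|\leq C\mathcal E^{1/2}<1/5$ on $\DD_{r/2}$.
\end{lemma}

\begin{proof}
Let $O$ be the component of $\{|V-V(z_1)|<\delta_0\}$ containing a point $z_1$. We first show that
\begin{equation}\label{mono}
\text{if $O\subset G$ and $O$ is relatively compact in $\DD_r$, then }\ \delta_0\leq2\Lambda\mathcal E^{1/2}.
\end{equation}
For $0<\delta<\delta_0$, let $\mathcal A(\delta)$ be the integral of $V^*\omega_0$ over $O\cap\{|V-V(z_1)|<\delta\}$. It is positive, since otherwise $O\cap\{V=V(z_1)\}$ would be open and compact in $\DD_r$. For almost every $\delta$, the level set $O\cap\{|V-V(z_1)|=\delta\}$ consists of smooth loops and of arcs with endpoints on $\partial\Pi$. Let $\ell(\delta)$ be the total length of their images.

Apply Stokes' theorem with the primitive $\re((V_1-c)\,dV_2)$, where $c$ is the boundary value of $V_1$, or any constant if there is no boundary. The segments in $\partial\Pi$ contribute nothing. Each loop or arc contributes at most the square of the length of its image. So $\mathcal A\leq\ell^2$, while the coarea formula gives $\mathcal A'\geq\ell/\Lambda$. Therefore $(\sqrt{\mathcal A})'\geq1/(2\Lambda)$ almost everywhere, which proves \eqref{mono}.

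The function $u=\min(|V|,1/5)$ has Dirichlet integral at most $\Lambda\mathcal E$. We may assume $\mathcal E>0$. Integrating in polar coordinates, we find $r'\in(r/2,r)$ such that $u$ oscillates by at most $C\mathcal E^{1/2}$ on the connected curve $\Gamma=\Pi\cap\{|z-z_0|=r'\}$. Applying \eqref{mono} with $z_1=z_0$ gives $\min_\Gamma u\leq2\Lambda\mathcal E^{1/2}$. Hence $u\leq C_1\mathcal E^{1/2}$ on $\Gamma$, for a constant $C_1>2\Lambda$ depending only on $\Lambda$.

Choose $\varepsilon$ with $3C_1\varepsilon^{1/2}<1/5$. If $|V(z_1)|=2C_1\mathcal E^{1/2}$ at some $z_1\in\DD_{r'}$, take $\delta_0=C_1\mathcal E^{1/2}$. The component $O$ then lies in $G$ and misses $\Gamma$, contradicting \eqref{mono}. Since $\DD_{r'}$ is connected, $|V|<2C_1\mathcal E^{1/2}$ on it.
\end{proof}

Where $|v|$ is comparable to $\rho$, we apply this lemma in the coordinates $p=\log(A/a)$ and $\xi=AB$. They satisfy $dp\wedge d\xi=dA\wedge dB$, and \eqref{norm} becomes
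\[
\rho^2|dU|_K^2=|v|^2|dp|^2+|v|^{-2}|d\xi-\xi\,dp|^2+|d\xi|^2 .
\]
If $\rho\leq c|v|$, the right side is comparable to $\rho^2|dp|^2+|d\xi|^2$, because $|\xi|/|v|=|w|\leq\rho$ and $|v|\geq1/c$. For a solution, \eqref{density} then gives
\begin{equation}\label{chart}
\mu\asymp|p_x|^2+\rho^{-2}|\xi_x|^2+\rho^2|p_\tau|^2+|\xi_\tau|^2\qquad\text{where }\rho\leq c|v|,
\end{equation}
with constants depending only on $c$. After the natural rescaling, the energy is divided by $|v|$. It is therefore automatically small where $|v|$ is large.

\begin{lemma}\label{large}
There are absolute constants $\varepsilon_0,C_0>0$ with the following property. Let $U$ be a solution on $D_T$ or on the plane. Let $z_0=(x_0,\tau_0)$ be a point with $\tau_0>0$ at which $r_0:=|v|$ satisfies $r_0\geq2$ and $\rho\leq2r_0$. Let $0<h\leq\min(\tau_0/2,\,r_0^2/8)$, and let $E_0$ be the energy in the part of the domain where
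\[
r_0^2(x-x_0)^2+(\tau-\tau_0)^2<h^2 .
\]
If $E_0\leq\varepsilon_0r_0$, then on the corresponding set with $h$ replaced by $h/2$,
\[
\frac{r_0}2\leq|v|\leq2r_0,\qquad \Big|\log\frac{A}{A(z_0)}\Big|+\frac{|\xi-\xi(z_0)|}{r_0}\leq C_0\Big(\frac{E_0}{r_0}\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Fix a smooth map $\operatorname{Log}:\CC\to\CC$ which is the principal logarithm on the disc of radius $1/2$ about $1$, and has modulus greater than $1/5$ elsewhere. Write $A_0,\xi_0$ for the values at $z_0$, and set
\[
V=\big(\operatorname{Log}(A/A_0),\ (\xi-\xi_0)/r_0\big).
\]
By \eqref{moment}, we have $F(|v|,|\xi|)=\tau+\log|A|$ wherever $A\neq0$, where
\[
F(r,y)=\log r+\tfrac12(r^2-y^2/r^2)
\]
is increasing in $r$. On $G=\{|V|<1/5\}$, both $|\xi|$ and $\tau+\log|A|$ differ from their values at $z_0$ by at most $r_0^2/4$. Thus $|\xi|^2\leq2|\xi_0|^2+r_0^4/8$ and $|\xi_0|^2\leq2|\xi|^2+r_0^4/8$, which give
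\[
F(2r_0,|\xi|)-F(r_0,|\xi_0|)\geq r_0^2,\qquad F(r_0/2,|\xi|)-F(r_0,|\xi_0|)\leq-\tfrac5{16}r_0^2 .
\]
It follows that $r_0/2\leq|v|\leq2r_0$ on $G$. Since $|\xi_0|\leq2r_0^2$, we also have $|w|=|\xi|/|v|\leq5r_0$ there, so $\rho\asymp r_0$.

Now use the domain coordinates $(x,\tau/r_0)$. In these coordinates the given set has the form $\DD_{h/r_0}$, and $V^*\omega_0=\mu$ on $G$. By \eqref{chart}, $|\nabla V|^2\leq\Lambda\mu$ on $G$ for an absolute constant $\Lambda$. Moreover $\mathcal E\leq E_0/r_0$, and $V_1$ is constant on the top edge. Lemma \ref{small} applies.
\end{proof}

We also need a bound along vertical lines.

\begin{lemma}\label{line}
Let $U$ be a solution on $D_T$, and let $x_1\neq0$. Suppose that $\int_0^T\mu(x_1,\tau)\,d\tau\leq c$, and that $|A(x_1,\tau_1)|\leq c$ for some $0\leq\tau_1\leq c$. Then $\rho(x_1,\tau)\leq C(c)+|\tau|$ for $|\tau|\leq T$.
\end{lemma}

\begin{proof}
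By \eqref{lip}, each of $s$, $|v|$ and $\rho$ varies by at most $\tau+c$ on $\{x_1\}\times[0,\tau]$. Since $s(x_1,0)=0$, this bounds $s$ and $|v|=|A|e^s$ at $(x_1,\tau_1)$. Hence $|v|$ is bounded at $(x_1,0)$, where $|w|=|v|$. This bounds $\rho(x_1,0)$, and the claim follows.
\end{proof}

\subsection{Solving the nonlinear problem}\label{solving}

If $|A|\geq a/2$, then \eqref{moment} gives $\tau\leq\log(2|v|/a)+|v|^2/2$. So we can fix $\tau_*\geq1$, depending only on $a$, such that
\begin{equation}\label{vlarge}
|A-a|\leq a/2\ \text{ and }\ \tau\geq\tau_*\quad\Longrightarrow\quad|v|^2\geq\tau .
\end{equation}
For $\tau\geq\tau_*$ put $f=\min(|A-a|,\,a/2)$.

\begin{theorem}[Entire solution]\label{entire}
There is a solution $U$ on the plane which is bounded on every horizontal strip and satisfies
\[
\int_{\R^2}\mu\leq E,\qquad \int_{\tau\geq\tau_*}f^6<\infty .
\]
\end{theorem}

\begin{proof}
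\textbf{Step 1 (Solutions on strips).} Fix $T$. By the Leray--Schauder theorem \cite[Theorem 11.3]{GT}, the continuous compact map $\mathcal T$ has a fixed point if the solutions of $U=\lambda\mathcal TU$, $0<\lambda\leq1$, are bounded in $\mathcal B_T$.

Such a map $U$ satisfies \eqref{CR}, with $A=\lambda a$ on the top edge and energy $\lambda^2E$. It is H\"older continuous. Repeated application of Schauder estimates to \eqref{weak}, together with $dB=\beta_A$, shows that it is smooth away from the origin, up to the boundary. So $U$ is a solution. In this step constants may depend on $T$, but not on $\lambda$ or $U$.

Every interval of length $1/2$ contains a point $x_1\neq0$ with $\int_0^T\mu(x_1,\tau)\,d\tau\leq E$. Lemma \ref{line}, with $\tau_1=T$, gives $\rho\leq C_1$ on these lines $x=x_1$. By \eqref{max} and symmetry, it remains to bound $\rho$ on the top edge.

First apply Lemma \ref{small} to $V=U-U(x_1,T)$ on the unit half-disc about $(x_1,T)$. The map $U$ is bounded on $\{|V|<1/5\}$, so $\Lambda$ is bounded. Hence there is $\lambda_0>0$ such that $|V|<1/5$ on the half-disc of radius $1/2$ whenever $\lambda\leq\lambda_0$. These half-discs cover the top edge.

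Now let $\lambda\geq\lambda_0$. On the top edge, \eqref{moment} gives
\[
|w|^2=|v|^2+2\log\frac{|v|}{\lambda a}-2T\leq|v|^2+2\log\frac{|v|}{\lambda_0a}.
\]
If $\rho$ is large at $(x_0,T)$, then $r_0=|v|$ is large there and $\rho\leq2r_0$. Lemma \ref{large}, with $h=1$, gives $\rho\geq r_0/2$ on $\{x_0\}\times(T-\frac12,T]$. Compare this segment with a line $x=x_1$ as above, where $|x_1-x_0|\leq1$. By \eqref{lip} and the Cauchy--Schwarz inequality,
\[
\frac12\Big(\frac{r_0}2-C_1\Big)\leq\Big|\int_{T-1/2}^T\int_{x_0}^{x_1}\sqrt\mu\,dx\,d\tau\Big|\leq E^{1/2}.
\]
This bounds $r_0$. We conclude that for every $T$ there is a solution on $D_T$ with $A=a$ on the top edge and energy $E$.

\textbf{Step 2 (The boundary value persists).} From now on $T\geq\tau_*+1$, and constants are independent of $T$. Where $f<a/2$, we have $\rho^2\geq|v|^2\geq\tau$ by \eqref{vlarge}, and $K_{11}=|A|^2(1+|v|^{-2})\leq5a^2$. By \eqref{norm} and \eqref{density},
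\[
f_x^2+\tau f_\tau^2\leq10a^2\mu\qquad\text{almost everywhere.}
\]
Extend $f$ by zero for $\tau>T$, and consider
\[
\hat f(x,y)=f\big(x,\tau_*+|y|^2/4\big),\qquad (x,y)\in\R\times\R^2 .
\]
This function is locally Lipschitz, vanishes for large $|y|$, and decays exponentially in $x$. We have $|\nabla\hat f|^2\leq f_x^2+\tau f_\tau^2$, and the measure $dy$ pushes forward to $4\pi\,d\tau$. The Sobolev inequality on $\R^3$ gives
\begin{equation}\label{L6}
\int_{\tau\geq\tau_*}f^6\leq C .
\end{equation}

\textbf{Step 3 (Passing to the plane).} By \eqref{L6}, the set $\{f=a/2\}$ has bounded area. Together with the energy bound, this gives a number $L_0$ such that every interval of length $L_0$ contains a point $x_1\neq0$ with
\[
\int_0^T\mu(x_1,\tau)\,d\tau\leq1,\qquad |A(x_1,\tau_1)|\leq2a\ \text{ for some }\tau_1\in[\tau_*,\tau_*+1].
\]
Lemma \ref{line} gives $\rho\leq C+|\tau|$ on these lines.

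Given $0\leq T_0\leq T-1$, choose $\tau'\in(T_0,T_0+1)$ with $\int\mu(x,\tau')\,dx\leq E$. By \eqref{lip}, $\rho\leq C+T_0$ on the lines $\tau=\pm\tau'$. The maximum principle \eqref{max} extends this bound to $D_{T_0}$. Hence $U$ is bounded on $D_{T_0}$, independently of $T$.

The equation is now uniformly elliptic on each fixed strip. By the Morrey and Schauder estimates, along a sequence $T\to\infty$ the solutions converge locally uniformly, and smoothly away from the origin. The energy bound and \eqref{L6} pass to the limit by Fatou's lemma.
\end{proof}

\section{Asymptotics, regularity, and topology}

Throughout this section $U$ is the solution from Theorem \ref{entire}, and $S$ is the image of the map \eqref{X}. We prove parts 1--4 of Theorem \ref{general}.

\subsection{Asymptotics of the associative}\label{asymptotics}

\begin{theorem}\label{asym}
As $L\to\pm\infty$, the maps $U(x+L,\tau)$ converge to $U_\pm$ smoothly on compact sets. The function $\xi$ is bounded, and for large $\tau$ we have $|v|^2\asymp\tau$ and $|A-a|\leq C\tau^{-1/2}$, uniformly in $x$.
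\end{theorem}

\begin{proof}
\textbf{Step 1 (The two vacua).} The translates are locally uniformly bounded, so they subconverge smoothly. The energy is finite, so every limit has $\mu=0$ and is constant. Since $f^6$ is integrable, the limit has $A=a$. The symmetry on $\tau=0$ then gives $B=\kappa_\pm a$.

\textbf{Step 2 (Preliminary decay).} Call a point \emph{tame} if
\[
\tau\geq\tau_1,\qquad |A-a|\leq a/2,\qquad |\xi|\leq\tau/2,
\]
where $\tau_1\geq\tau_*$ is a large constant. At a tame point, \eqref{vlarge} gives $|v|^2\geq\tau$. Hence $|w|^2\leq\tau/4$ and $s\geq0$, and \eqref{moment} gives
\[
\tau\leq|v|^2\leq3\tau,\qquad \rho\leq2|v| .
\]
For large $\tau_1$, Lemma \ref{large} therefore applies at every tame point $z_0$, with $h=\tau_0/8$. It gives
\begin{equation}\label{box}
|p-p(z_0)|+\tau_0^{-1/2}|\xi-\xi(z_0)|\leq C\tau_0^{-1/4}E(z_0)^{1/2}
\quad\text{for }|x-x_0|\leq\frac{\sqrt{\tau_0}}{50},\ |\tau-\tau_0|\leq\frac{\tau_0}{50}.
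\end{equation}
Here $E(z_0)\leq E$ is the energy in the rectangle $Q(z_0)=\{|x-x_0|\leq\sqrt{\tau_0}/8,\ |\tau-\tau_0|\leq\tau_0/8\}$.

Let $\tau_2\geq\tau_1$ be large. By Step 1 there is $L$ such that $|p|\leq\tau_2^{-1/4}$ and $|\xi|\leq\tau_2^{1/4}$ at $(x,\tau_2)$ for all $|x|\geq L$. For such $x$, apply \eqref{box} successively at the heights $\tau_2(51/50)^l$, $l=0,1,\dots$. As long as these points are tame, summing the geometric series gives
\begin{equation}\label{prelimdecay}
|p(x,\tau)|\leq C\tau_2^{-1/4},\qquad |\xi(x,\tau)|\leq C\tau^{1/4},
\end{equation}
with $C$ independent of $\tau_2$. For large $\tau_2$ these bounds imply tameness, so by induction they hold for all $\tau\geq\tau_2$. When $\tau\geq\max(\tau_2,2500L^2)$, one more application of \eqref{box} extends them to $|x|\leq L$.

Thus all points with sufficiently large $\tau$ are tame. Since $\tau_2$ was arbitrary, $p\to0$ uniformly as $\tau\to\infty$. Also $|w|=|\xi|/|v|\leq C\tau^{-1/4}$.

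\textbf{Step 3 (A barrier).} Choose $\tau_3$ such that on $\{\tau\geq\tau_3\}$ all points are tame and $|w|\leq1$. We work on the corresponding part of $S$, with its induced Laplacian. The functions $v,w$ are harmonic. Their arguments have derivatives $\pm1$ along the tangent vector $i\mathbf n$, which has length $\rho$. Writing $r=|v|$, we get
\[
\Delta r=r|\nabla\arg v|^2\geq\frac r{\rho^2},\qquad \Delta|w|\geq\frac{|w|}{\rho^2}\quad\text{where }w\neq0 .
\]
Let $b=(r^2+2)^{-1/2}$. Then $b'=-rb^3$ and $b''=(2r^2-2)b^5\geq0$. Since $|\nabla r|\leq1$ and $\rho^2\leq b^{-2}$,
\[
\rho^2\Delta b\leq\rho^2b''+rb'\leq(r^2-2)b^3\leq b .
\]
Choose $C\geq2a^2$ such that $u=|w|-Cb\leq0$ on $\tau=\tau_3$. By Step 2, $u\to0$ uniformly as $\tau\to\infty$. By Step 1, $\limsup u\leq0$ as $|x|\to\infty$ with $\tau$ bounded. If $u$ were positive somewhere, it would have a positive interior maximum. There $\Delta u\geq u/\rho^2>0$, which is impossible. Hence $|w|\leq Cb$. So $\xi$ is bounded on $\{\tau\geq\tau_3\}$, and by symmetry and Theorem \ref{entire} it is bounded everywhere.

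\textbf{Step 4 (The decay rate).} Let $\tau_0\geq2\tau_3$. Take a cutoff $\chi$ equal to $1$ on $Q(z_0)$ and supported in the concentric rectangle of twice the size, with $|\chi_x|\leq C\tau_0^{-1/2}$ and $|\chi_\tau|\leq C\tau_0^{-1}$. By \eqref{chart}, $|d\chi\wedge dp|\leq C\tau_0^{-1}\sqrt\mu$. Integrating by parts and using Step 3,
\[
\int\chi^2\mu=\int\chi^2\,dp\wedge d\xi=2\int\chi\,\xi\,d\chi\wedge dp\leq C\tau_0^{-1}\tau_0^{3/4}\Big(\int\chi^2\mu\Big)^{1/2}.
\]
So $E(z_0)\leq C\tau_0^{-1/2}$, and the right side of \eqref{box} is at most $C\tau_0^{-1/2}$. Summing from height $\tau$ to infinity, where $p$ tends to zero, gives $|p|\leq C\tau^{-1/2}$.
\end{proof}

This proves part 2 of Theorem \ref{general}. In the original coordinates $t/v^n=(a/A)^n$, and the symmetry $U^\sharp=U$ says that $S$ is invariant under $(v,w,t)\mapsto(w,v,\zeta^n/t)$. Moreover $|v|$ is bounded on $\{\tau\leq\tau_3\}$. Part 3 follows.

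\subsection{Smoothness of the associative}\label{smoothness}

Two things could prevent $S$ from being smooth: the branch point at the origin, and further zeros of $U$, over which different sheets of $S$ would meet. A single count of zeros controls both.

\begin{theorem}\label{smooth}
There is a coordinate $\eta$ at the branch point, in which the deck transformation is still multiplication by $e^{2\pi i/m}$, such that $x$, $\tau$ and $U$ are smooth functions of $\eta$ and $|U|\asymp|\eta|^q$. The map $U$ has no other zero.
\end{theorem}

\begin{proof}
\textbf{Step 1 (Removing the singularity).} On $\R^2_{(x,\tau)}\times\CC^2$ define
\[
J\partial_x=\rho\,\partial_\tau,\qquad J\partial_\tau=-\rho^{-1}\partial_x,\qquad JV=-\rho^{-1}KjV\quad(V\in\CC^2).
\]
By \eqref{jKj}, this is a smooth almost complex structure, tamed by $dx\wedge d\tau+\re(dA\wedge dB)$. Equation \eqref{CR} is equivalent to $JU_x=\rho U_\tau$. So the map $(x,\tau,U)$ is $J$-holomorphic for the conformal structure $dx^2+\rho^{-2}d\tau^2$ on its domain.

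This metric is H\"older continuous near $z=0$. By the Korn--Lichtenstein theorem \cite{Ch}, it has an isothermal coordinate $z'$ with $z'(0)=0$, which is an orientation-preserving $C^1$ diffeomorphism, smooth away from $0$. We take $\eta=(z')^{1/m}$ as the coordinate at the branch point. The branched cover becomes a Riemann surface $\widetilde C$, homeomorphic to a plane.

A continuous map of a disc which is $J$-holomorphic off the centre and has finite Dirichlet integral is smooth, by the removable singularity theorem \cite[Section 4.5]{MS}. Hence $(x,\tau,U)$ is smooth on $\widetilde C$. In any holomorphic coordinate $\eta=\eta_1+i\eta_2$ on $\widetilde C$,
\begin{equation}\label{conformal}
\partial_2U=-\rho^{-1}Kj\,\partial_1U .
\end{equation}

\textbf{Step 2 (Zeros count positively).} Choose $\alpha\in\R$ such that none of the angles $b_l=\alpha+l\pi\nu$, $l\in\Z$, is a multiple of $\pi/2$. The map $U'=(e^{i\alpha}A,e^{-i\alpha}B)$ also satisfies \eqref{conformal}, with $K=K(\tau,U')$. Put
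\[
V=\re U':\widetilde C\to\R^2 .
\]
Write $K=K'+iK''$ with $K',K''$ real. The matrix $K'$ is symmetric and positive definite. The only nonzero entries of $K''$ are $\pm\im(U_1'\bar U_2')$. So, locally on $\widetilde C$, we have $K''=O(|V|)$ and $\det K'=\rho^2+O(|V|^2)$. The real part of \eqref{conformal} is therefore
\[
\partial_2V=J'\partial_1V+O(|V|),\qquad J'=\frac{K'}{\sqrt{\det K'}}\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
Here $J'$ is a smooth family of complex structures on $\R^2$ inducing the standard orientation.

The Carleman similarity principle \cite[Theorem 2.2]{FHS} says that near a zero, a solution of such an equation has the form $V=\Phi h$. Here $h$ is holomorphic, and $\Phi$ is a continuous family of real linear isomorphisms with $J'\Phi=\Phi i$. By Theorem \ref{asym}, $V$ is not identically zero. Hence its zeros are isolated. Each has an index $d\geq1$, and $|V|\asymp|\eta|^d$ in a coordinate centred at that zero.

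\textbf{Step 3 (The winding number).} The boundary of the rectangle $\{|x|\leq L,\ |\tau|\leq T\}$ lifts to a single loop in $\widetilde C$. It runs alternately over $m$ top sides and $m$ bottom sides, joined by vertical sides. Number the horizontal sides consecutively by $l$, with $l=0$ for the top side of our chosen branch. Take $T$ large and then $L$ large. By Theorem \ref{asym}, the symmetry and the monodromy, we have, with arbitrarily small errors,
\[
V_1\approx a\cos b_l\ \text{ on side $l$ for even }l,\qquad V_2\approx a\sin b_l\ \text{ on side $l$ for odd }l .
\]
On a vertical side, the approximations for both adjacent sides hold.

Thus each horizontal side is mapped into an open half-plane missing the origin, and each vertical side into a small disc. So $V$ is homotopic in $\R^2\setminus\{0\}$ to the polygon $a(\cos\beta_1,\sin\beta_2)$ defined as follows. On side $l$, one angle is fixed at $b_l$, namely $\beta_1$ for even $l$ and $\beta_2$ for odd $l$. The other increases from $b_{l-1}$ to $b_{l+1}$.

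Along this polygon $|\beta_1-\beta_2|\leq\pi\nu\leq\pi/2$. The vector $(\cos\beta_1,\sin\beta_2)$ cannot vanish when $|\beta_1-\beta_2|<\pi/2$. Moving $\beta_2$ linearly to $\beta_1$ is therefore a homotopy in $\R^2\setminus\{0\}$. The angle $\beta_1$ increases by $2m\pi\nu=2\pi q$ in total, so the winding number is $q$. Hence the indices of all the zeros of $V$ add up to $q$.

\textbf{Step 4 (The zero at the origin).} By the monodromy, the Taylor series of $A$ and $B$ at the branch point contain only monomials $\eta^c\bar\eta^{c'}$ with $c-c'\equiv\pm q\pmod m$. Since $q\leq m/2$, these have degree at least $q$. So $|V|\leq|U|\leq C|\eta|^q$, and the index of $V$ at the branch point is at least $q$. By Steps 2 and 3 it equals $q$, and $V$ has no other zero. Therefore $U$ has no other zero, and $|U|\geq|V|\geq C^{-1}|\eta|^q$.
\end{proof}

\subsection{Topology of the walls}\label{topology}

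We can now construct the map in Theorem \ref{general}. Let
\[
N=(\widetilde C\times\R/2\pi\Z)/\Z_m,
\]
where the generator acts by the deck transformation on $\widetilde C$ and by $\theta\mapsto\theta-2\pi\nu$. This action is free. Since $2\pi\nu\in\frac{2\pi}n\Z$, formula \eqref{X} defines a map $X:N\to M$.

\begin{theorem}
The manifold $N$ is an open solid torus, and $X$ is a smooth proper map satisfying parts 1 and 4 of Theorem \ref{general}.
\end{theorem}

\begin{proof}
By uniformization, $\widetilde C$ is a plane or a disc on which $\Z_m$ acts by rotations. So $N$ is an oriented plane bundle over a circle, and $N\cong S^1\times\R^2$. Its core is $\{\eta=0\}=\R/\frac{2\pi}m\Z$. The map $X$ is smooth by Theorem \ref{smooth}. It is proper because $x$ and $\tau$ are continuous functions on $M$ and $(x,\tau):N\to\R^2$ is proper.

Off the core, $X$ is an associative immersion by Lemma \ref{reduction}. Two points with the same image have the same $(x,\tau)$, so they lie on one circle orbit. Off the core $(v,w)\neq0$ by Theorem \ref{smooth}, so the circle acts freely on the image of this orbit. Hence $X$ is injective there, and is an embedding.

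The core is mapped onto the circle $\{x=s=0,\ v=w=0\}=\R/\frac{2\pi}n\Z$, which generates $H_1(M;\Z)$. The degree is $n/m=\gcd(k,n)$, and this proves part 4.

Finally let $k=1$, so that $m=n$ and $q=1$. Then $X$ is injective on the core. Since $|U|\asymp|\eta|$, the differential of $(v,w)$ in the $\eta$-directions is injective along the core, while $X_\theta$ points along the circle. So $X$ is a proper injective immersion. The case $k=n-1$ follows by the reflection in Section \ref{prelim}.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Appendix: the tension}

By Lemma \ref{reduction}, the tension equals $2\pi\int\mu$ in normalized units. Restoring the units multiplies volumes by $(nR)^3$ and $vw$ by $(nR)^2$. Part 5 of Theorem \ref{general} therefore follows from the next lemma, which says that no energy is lost in the limit $T\to\infty$.

\begin{lemma}
The solution from Theorem \ref{entire} has energy exactly $E$.
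\end{lemma}

\begin{proof}
Let $\chi_L=\chi(x/L)\chi(\tau/L^2)$, where $\chi$ is a cutoff equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Stokes' theorem on the upper half-plane gives
\[
\int_{\tau>0}\chi_L\,\mu=\int_{\tau=0}\chi_L\,(A-a)\,dB-\int_{\tau>0}(A-a)\,d\chi_L\wedge dB .
\]
On $\tau=0$ we have $(A-a)\,dB=\frac12\kappa_\pm\,d(A-a)^2$ for $\pm x>0$. Also $A=0$ at the origin, and $A\to a$ as $|x|\to\infty$. So the boundary term tends to $\frac12(\kappa_--\kappa_+)a^2=E/2$ as $L\to\infty$.

It remains to show that the last term tends to zero. On $\{0<\tau\leq\tau_3\}$ the map $U$ is bounded, and the Cauchy--Schwarz inequality bounds the contribution by $CL^{-1/2}$. On $\{\tau\geq\tau_3\}$ we have $|A-a|=f$, $\rho^2\geq\tau$, and
\[
K_{22}=|v|^2|A|^{-2}(1+|w|^2)\leq C\tau .
\]
By \eqref{norm} and \eqref{density}, $|B_x|^2\leq C\tau\mu$ and $|B_\tau|^2\leq C\mu$ there. So $|d\chi_L\wedge dB|\leq C\sqrt\mu/L$. The set $Z_L=\operatorname{supp}d\chi_L\cap\{\tau\geq\tau_3\}$ has area at most $CL^3$. By H\"older's inequality its contribution is at most
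\[
\frac CL\int_{Z_L}f\sqrt\mu\leq C\Big(\int_{Z_L}f^6\Big)^{1/6}\Big(\int_{Z_L}\mu\Big)^{1/2},
\]
which tends to zero. The upper half-plane therefore has energy $E/2$, and by symmetry so does the lower half-plane.
\end{proof}

\end{document}
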